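\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newcommand{\mm}{\mathfrak{m}}

\title{The congruence subgroup theorem for graphs of diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N$ be a normal subgroup of finite index in the multiplicative group of an infinite division algebra $D$, finite-dimensional over its centre. We prove that if $D^\times/N$ supports a V-graph of diameter at least three, then $N$ is open with respect to finitely many valuations of $D$. This settles a question of Efrat, Rapinchuk and Segev.
\end{abstract}

\section{Introduction}

Throughout, $D$ is an infinite division ring of finite dimension over its centre $K$, possibly equal to $K$, and $N$ is a normal subgroup of finite index in $D^\times$ which contains $-1$. A congruence subgroup theorem asserts that, under some condition on the finite group $D^\times/N$, the subgroup $N$ is open with respect to valuations of $D$. Theorems of this kind grew out of Segev's work \cite{Se} on the Margulis--Platonov conjecture. They led Rapinchuk, Segev and Seitz \cite{RSS} to prove that all finite quotients of $D^\times$ are solvable.

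The condition is expressed by a graph whose vertices are the non-trivial cosets of $N$ and which has the following property.
\begin{enumerate}
\item[(V)] If $a,b\in D^\times\setminus N$ and $a-b\in N$, then $aN$ and $bN$ are equal or adjacent.
\end{enumerate}
The commuting graph of $D^\times/N$ satisfies (V), because $an^{-1}$ commutes with $bn^{-1}$ when $n=a-b$. When $D$ is a field, the Milnor $K$-graph studied by Efrat \cite{Ef} satisfies (V), by the Steinberg relation. Efrat, Rapinchuk and Segev \cite{ERS} unified these examples in the notion of a V-graph, defined by (V) together with further axioms which we shall not need. They asked the following.

\begin{question}\label{mainquestion}
Suppose $K$ has finite transcendence degree over its prime field and $D^\times/N$ supports a V-graph of diameter at least $3$. Must $N$ be open with respect to a non-empty finite set of height one valuations of $D$?
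\end{question}

In diameter at least $4$ a single valuation suffices. Rapinchuk and Segev \cite{RS} proved this for the commuting graph when $K$ is finitely generated, and it is extended to V-graphs in \cite{ERS}. An example in \cite{RS} shows that one valuation is not enough in diameter $3$. Yet $3$ is the bound which Segev \cite{Se2} obtained for the commuting graph of a minimal non-solvable group, and \cite{RSS} had to work with an intermediate condition called property $(3\frac12)$. Question \ref{mainquestion} is answered in \cite{ERS} under additional hypotheses. As far as we know, the general case has remained open.

We give a positive answer which uses only (V) and applies to every centre.

\begin{thm}\label{mainresult}
Suppose some graph on the non-trivial cosets of $N$ satisfies {\rm (V)} and has diameter at least $3$. Then $N$ is open with respect to a non-empty finite set of non-trivial valuations of $D$. If $K$ has finite transcendence degree over its prime field, these valuations can be taken to have height one.
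\end{thm}

A disconnected graph is understood to have infinite diameter. For the commuting graph the assumption $-1\in N$ costs nothing, since a group with non-trivial centre has commuting graph of diameter at most $2$.

The plan of the proof resembles that of Boxall and Kestner's proof of the definable $(p,q)$-theorem for distal theories \cite{BK}. Their argument has three steps. Any finite set of conditions is compressed into one member of a fixed family. That family is shown to have a finite transversal. Finally, if the theorem failed, one could choose a separate failure for each point of the transversal and combine all of them in one member, which the transversal would then miss. Here the diameter hypothesis replaces distality as the source of compression (Proposition \ref{compression}), and the Hales--Jewett theorem replaces the $(p,q)$-theorem as the source of a transversal (Lemma \ref{piercing}). The third step bounds the number of valuations (Proposition \ref{pigeonhole}). No model theory is required.

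Other ingredients also have precedents. Lemma \ref{segev} goes back to \cite{Se}. The group $U$ and the ring $A$ in \S 4 are versions of objects built from the leveled maps of \cite{RS,RSS,ERS}, and we give direct proofs of what we need about them. Ramsey-theoretic methods were applied to subgroups of finite index by Bergelson and Shapiro \cite{BS} and Turnwald \cite{Tu}. For fields, the sets $F^\perp$ below define the topology considered in \cite{DHK}. Recognising intersections of valuation rings by inverting shifts $z+s$ is a device familiar from Johnson's work on dp-finite fields \cite{Jo}. What we add is the transversal, and its use to pass from $A$ to finitely many valuations.

Background is collected in \S 2. The transversal is constructed in \S 3, and Theorem \ref{mainresult} is proved in \S 4.

\section{Preliminaries}

Let $m=[D:K]$ and note that $K$ is infinite. A valuation of $D$ is a homomorphism $v$ from $D^\times$ to an ordered abelian group such that $v(x+y)\geq\min(v(x),v(y))$, where $v(0)=\infty$. We say $N$ is \emph{open} with respect to a finite set $T$ of valuations if there are values $\beta_v$ such that $1+z\in N$ whenever $v(z)>\beta_v$ for all $v\in T$. This property survives if members of $T$ are replaced by non-trivial coarsenings. We write $\mm_W$ for the maximal ideal of a valuation ring $W$.

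Three standard facts will be used. The first is the Hales--Jewett theorem \cite{HJ}.

\begin{Fact}\label{hj}
For each finite non-empty set $F$ and each $r$, there is $h$ such that every $r$-colouring of $F^h$ has a monochromatic combinatorial line. Here a combinatorial line is obtained by choosing a non-empty $I\subseteq\{1,\dots,h\}$, fixing the coordinates outside $I$, and letting those in $I$ take a common value which ranges over $F$.
\end{Fact}

For the second, see Chapter 3 of \cite{EP}.

\begin{Fact}\label{valuations}
\begin{enumerate}
\item The integral closure in $K$ of a subring $R$ is the intersection of the valuation rings of $K$ containing $R$.
\item If $W_1,\dots,W_k$ are pairwise incomparable valuation rings of $K$, then $\bigcap_i W_i\to\prod_i W_i/\mm_{W_i}$ is surjective.
\item If $K$ has finite transcendence degree over its prime field, every valuation of $K$ has finite height.
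\end{enumerate}
\end{Fact}

The third expresses the isomorphism $D\otimes_K D^{\mathrm{op}}\cong\mathrm{End}_K(D)$.

\begin{Fact}\label{sandwich}
Every $K$-linear map $D\to D$ is a finite sum of maps of the form $z\mapsto azb$ with $a,b\in D$.
\end{Fact}

Since $N$ is normal, for all $x,y\in D$ we have
\begin{equation}\label{swap}
1+xy\in N\iff 1+yx\in N.
\end{equation}
For finite $F\subseteq D$, put
\[F^\perp=\{z\in D: 1+fz\in N\text{ for all }f\in F\}.\]
Call a subset of $D$ a \emph{neighbourhood} if it contains some $F^\perp$. We have $F^\perp\cap G^\perp=(F\cup G)^\perp$. For $t\in D^\times$ we have $tF^\perp=(Ft^{-1})^\perp$ and, by (\ref{swap}), $F^\perp t=(t^{-1}F)^\perp$. So the neighbourhoods form a filter which is stable under left and right multiplication by elements of $D^\times$.

The graph enters the proof only through the next lemma.

\begin{lem}\label{segev}
Let $X$ and $Y$ be vertices at distance at least $3$ in a graph satisfying {\rm (V)}. For all $a\in X$, $b\in Y$ and $n\in N$,
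\[a+b+n\in N\iff a+n\in N\text{ and }b+n\in N.\]
\end{lem}

\begin{proof}
Recall that $-1\in N$, so $-a\in X$ and $-b\in Y$. The elements $a+n$ and $b+n$ are non-zero because $a,b\notin N$. Also $a+b+n\neq0$, since otherwise $a-(-b)\in N$ and (V) would put $X$ and $Y$ at distance at most $1$.

Suppose $a+b+n\in N$ and $a+n\notin N$. Then $a+n$ differs by an element of $N$ from both $a$ and $-b$. By (V), its coset is within distance $1$ of both $X$ and $Y$, which is impossible. The same argument applies to $b+n$. Conversely, if $a+n,b+n\in N$ and $a+b+n\notin N$, then $a+b+n$ differs by an element of $N$ from both $a$ and $b$. This is impossible for the same reason.
\end{proof}

\section{Piercing with finitely many shifts}

The lemma of this section needs no hypothesis on the graph. It says that a fixed finite set of maps is enough to move every point of $D$ into a given neighbourhood.

\begin{lem}\label{piercing}
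Let $V$ be a neighbourhood. There are finite sets $S\subseteq D$ and $L\subseteq K^\times$ such that, for every $z\in D$, there exist $s\in S$ and $\lambda\in L$ with $z+s\neq0$ and $\lambda(z+s)^{-1}\in V$.
\end{lem}

\begin{proof}
We may assume $V=F^\perp$ with $0,1\in F$. Colour $D$ by the cosets of $N$, giving $0$ a colour of its own. Take $h$ from Fact \ref{hj} for $F$ and this number of colours. As $K$ is infinite, we can choose $\lambda_1,\dots,\lambda_h\in K$ so that no non-empty subfamily has sum zero. Let $L$ be the set of sums of non-empty subfamilies, and let
\[S=\{\lambda_1f_1+\dots+\lambda_hf_h:f_1,\dots,f_h\in F\}.\]

Given $z$, assign to $(f_1,\dots,f_h)\in F^h$ the colour of $z+\sum_i\lambda_if_i$. A monochromatic line gives $s\in S$ and $\lambda\in L$ such that $z+s+\lambda F$ is monochromatic. This set contains $z+s$ and at least one other point, so it lies in a coset of $N$. Hence $z+s\neq 0$ and, for every $f\in F$,
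\[1+f\lambda(z+s)^{-1}=(z+s+\lambda f)(z+s)^{-1}\in N.\qedhere\]
\end{proof}

\begin{cor}\label{meets}
Every neighbourhood meets every coset of $N$.
\end{cor}

\begin{proof}
Let $V$ be a neighbourhood and let $r_1,\dots,r_k$ represent the cosets. By Lemma \ref{piercing}, the neighbourhood $\bigcap_i r_i^{-1}V$ contains some $z\neq0$. The elements $r_iz$ lie in $V$ and represent all the cosets.
\end{proof}

\section{Proof of the main result}

Fix cosets $X$ and $Y$ at distance at least $3$ in a graph satisfying (V). For $Z\in\{X,Y\}$, put
\[P_Z=\{a\in Z:1+a\in N\},\qquad U_Z=\{n\in N:nP_Z=P_Z\}.\]
By Corollary \ref{meets}, $P_Z$ is non-empty. For $n\in N$ we have
\begin{equation}\label{translate}
nP_Z=\{a\in Z:n+a\in N\}=P_Zn.
\end{equation}
It follows that $U_Z$ is a normal subgroup of $N$. So is $U=U_X\cap U_Y$. If $a\in P_X$, then Lemma \ref{segev} and (\ref{translate}) give $(1+a)P_Y=P_Y$. Hence, using symmetry,
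\begin{equation}\label{cross}
1+P_X\subseteq U_Y\quad\text{and}\quad 1+P_Y\subseteq U_X.
\end{equation}

We first show that any finite set of conditions $1+fz\in N$ is implied by one condition $z\in nP_X$.

\begin{Proposition}\label{compression}
The set $U-1$ is a neighbourhood, and every neighbourhood contains $nP_X$ for some $n\in N$.
\end{Proposition}

\begin{proof}
Fix $b\in P_Y$ and let $z\in\{1,1+b^{-1}\}^\perp$. Put $b'=b+(1+b)z$. Then
\[b^{-1}b'=1+(1+b^{-1})z\in N\quad\text{and}\quad 1+b'=(1+b)(1+z)\in N,\]
so $b'\in P_Y$. By (\ref{cross}), $1+z=(1+b)^{-1}(1+b')\in U_X$. Thus $U_X-1$ is a neighbourhood. By symmetry so is $U_Y-1$, and therefore so is $U-1$.

Now let $a\in P_X$ and $u\in U$. The element $a'=-(1+a)^{-1}a$ lies in $X$, and $1+a'=(1+a)^{-1}\in N$. So $a'\in P_X=u^{-1}P_X$, and (\ref{translate}) gives $u^{-1}+a'\in N$. Consequently
\begin{equation}\label{bounded}
1+a(1-u)=(1+a)(u^{-1}+a')u\in N.
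\end{equation}

Let $F\subseteq D^\times$ be finite. By Corollary \ref{meets}, there is some $n\in N$ in the neighbourhood $\bigcap_{f\in F}(1-U)f^{-1}$. For $a\in P_X$ and $f\in F$, (\ref{bounded}) gives $1+anf\in N$, and then (\ref{swap}) gives $1+fan\in N$. Hence $nP_X=P_Xn\subseteq F^\perp$.
\end{proof}

Let $A$ be the additive group generated by $U$. It is a subring of $D$ which is invariant under conjugation by $N$. It contains $U-1$, so it is a neighbourhood.

\begin{Proposition}\label{ring}
We have $A\neq D$, and every neighbourhood contains $At$ for some $t\in D^\times$.
\end{Proposition}

\begin{proof}
By Proposition \ref{compression}, there is $n\in N$ such that $Q=nP_X$ is contained in $(U-1)\cap(1-U)$. Since $U$ is normal in $N$, we have $UQ=Q$. Let $H$ be the additive group generated by $Q$, so that $AH\subseteq H$. For $u\in U$ and $q\in Q$,
\[u\pm q=u(1\pm u^{-1}q)\in U.\]
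By induction, $1+H\subseteq U$. Fixing $q\in Q$, we get $1+Aq\subseteq N$. As $0\notin N$, this forces $A\neq D$.

Let $F\subseteq D^\times$ be finite. Choose $t\neq0$ in the neighbourhood $\bigcap_{f\in F}Aqf^{-1}$. For $f\in F$ we have $Atf\subseteq Aq$, so $1+Atf\subseteq N$. By (\ref{swap}), $At\subseteq F^\perp$.
\end{proof}

We next pass to the centre and bring in the transversal. Put $R=A\cap K$.

\begin{Proposition}\label{lattice}
The ring $R$ has fraction field $K$, and $R\neq K$. There are a $K$-basis $e_1=1,e_2,\dots,e_m$ of $D$, a non-zero $c\in R$ and a finite $S\subseteq D$ such that
\begin{enumerate}
\item $\Lambda=Re_1\oplus\dots\oplus Re_m$ is a subring of $A$,
\item $cA\subseteq\Lambda$, $cS\subseteq\Lambda$ and $1+c\Lambda\subseteq N$, and
\item for every $z\in D$ there is $s\in S$ with $z+s\neq0$ and $c(z+s)^{-1}\in\Lambda$.
\end{enumerate}
\end{Proposition}

\begin{proof}
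By Proposition \ref{ring}, the filter of neighbourhoods has a basis of additive subgroups $At$. It therefore defines a group topology on $(D,+)$. The maps $z\mapsto azb$ are continuous, so all $K$-linear maps $D\to D$ are continuous by Fact \ref{sandwich}. In particular this holds for the coordinate functions of any basis.

We claim that every neighbourhood $V$ contains $dA$ for some $d\in K^\times$. Take $t\in D^\times$ with $At\subseteq V$, and fix any basis. By continuity and Corollary \ref{meets}, some $z\neq0$ has all its coordinates in $At$. If $d$ is a non-zero coordinate of $z$, then $dA=Ad\subseteq At\subseteq V$, as claimed.

For $x\in D^\times$, the claim applied to $A\cap Ax^{-1}$ gives a non-zero $d\in R$ with $dx\in A$. Hence $R$ has fraction field $K$, and $D$ has a basis $e_1=1,e_2,\dots,e_m$ contained in $A$. After multiplying $e_2,\dots,e_m$ by a suitable non-zero element of $R$, the structure constants lie in $R$. This gives part 1. If $R=K$ then $D=\Lambda\subseteq A$, so $R\neq K$.

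The ring $\Lambda$ consists of the elements whose coordinates lie in $A$, so it is a neighbourhood. By the claim, $dA\subseteq\Lambda\cap\{1\}^\perp$ for some $d\in K^\times$. Let $S$ and $L$ be given by Lemma \ref{piercing} for $V=\Lambda$. Choose a non-zero $c\in R$ such that $c\in dR$, $cS\subseteq\Lambda$ and $c\in\lambda R$ for all $\lambda\in L$. Then parts 2 and 3 hold.
\end{proof}

Fix these choices, and let $\overline R$ be the integral closure of $R$ in $K$. If $I\subseteq K$ is an $R$-submodule, we write $I\Lambda$ for $\bigoplus_iIe_i$.

\begin{Proposition}\label{conductor}
The localisation of $R[1/c]$ at any maximal ideal is a valuation ring of $K$. Moreover, $c^7\overline R\subseteq R$.
\end{Proposition}

\begin{proof}
Let $O$ be such a localisation, with maximal ideal $\mm$, and let $z\in K$. Take $s$ as in Proposition \ref{lattice}(3) and put $w=(z+s)^{-1}$. Since $c$ is a unit of $O$, the elements $s$, $w$ and $zw=1-sw$ all lie in $O\Lambda$. As $zw+sw=1$, the elements $w$ and $zw$ cannot both lie in $\mm\Lambda$. So some coordinate $w_i$ of $w$ has the property that $w_i$ and $zw_i$ lie in $O$ and one of them is a unit. Hence $z\in O$ or $z^{-1}\in O$. This proves the first statement. In particular $R[1/c]$ is integrally closed, so $\overline R\subseteq R[1/c]$.

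Suppose now that $z\in K$ and $z^2\in R$. With $s$ as before, and using that $z$ is central, we have
\[z=s-(s^2-z^2)(z+s)^{-1}\in c^{-3}\Lambda.\]
So $z^2\in R$ implies $c^3z\in R$. We deduce that, for all $z\in K$ and $j\geq 0$,
\begin{equation}\label{roots}
z^{2^j}\in R\ \Longrightarrow\ c^6z\in R.
\end{equation}
This is clear for $j=0$. For $j>0$, the inductive hypothesis applied to $z^2$ gives $(c^3z)^2=c^6z^2\in R$, and hence $c^6z\in R$.

Finally let $z\in\overline R$. Then $R[z]$ is a finitely generated $R$-submodule of $R[1/c]$, so it lies in $c^{-k}R$ for some $k$. If $2^j\geq k$, then $(cz)^{2^j}\in R$. By (\ref{roots}), $c^7z\in R$.
\end{proof}

We come to the pigeonhole argument. Call a valuation ring $W$ of $K$ \emph{admissible} if $R\subseteq W\neq K$ and either $c$ is a unit of $W$ or $\mm_W=\sqrt{cW}$. In both cases every element of $\mm_W$ has a power in $c^2\mm_W$.

\begin{Proposition}\label{pigeonhole}
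Any family of pairwise incomparable admissible rings has fewer than $|S|$ members.
\end{Proposition}

\begin{proof}
Otherwise we can assign to each $s\in S$ its own admissible ring $W_s$, with maximal ideal $\mm_s$, so that these rings are pairwise incomparable. By Fact \ref{valuations}(2), for each $s$ there is $x_s\in\bigcap_{t\in S}W_t$ with $1-x_s\in\mm_s$ and $x_s\in\mm_t$ for all $t\neq s$. Choose $k$ such that $x_s^k\in c^2\mm_t$ whenever $t\neq s$. Then choose $l$ such that $(1-x_s^k)^l\in c^2\mm_s$ for all $s$. The elements $y_s=1-(1-x_s^k)^l$ satisfy
\[1-y_s\in c^2\mm_s\quad\text{and}\quad y_s\in c^2\mm_t\ \text{ for }t\neq s.\]

Put $z=-\sum_{s\in S}y_ss$. Since $S\subseteq c^{-1}\Lambda$, for every $t\in S$ we have
\[z+t=(1-y_t)t-\sum_{s\neq t}y_ss\in c\,\mm_t\Lambda.\]
By Proposition \ref{lattice}(3), there is $t\in S$ with $z+t\neq0$ and $c(z+t)^{-1}\in\Lambda$. Multiplying, we get $c\in c\,\mm_t\Lambda$. Comparing first coordinates gives $1\in\mm_t$, which is absurd.
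\end{proof}

Let $\mathcal W$ consist of
\begin{enumerate}
\item[(a)] the admissible rings $W$ with $c\in\mm_W$, and
\item[(b)] the localisations of $R[1/c]$ at maximal ideals, other than $K$ itself.
\end{enumerate}
Rings of kind (a) are pairwise incomparable. Indeed, if $W\subsetneq W'$ were two of them, then $\mm_{W'}$ would be a non-maximal prime of $W$ containing $c$. Rings of kind (b) are admissible by Proposition \ref{conductor}, and they are pairwise incomparable because they come from distinct maximal ideals. By Proposition \ref{pigeonhole}, $\mathcal W$ is finite.

Let $O\neq K$ be a valuation ring of $K$ containing $R$. If $c\in\mm_O$, then the localisation of $O$ at the prime $\sqrt{cO}$ is a ring of kind (a), and its maximal ideal lies in $O$. If $c\notin\mm_O$, then $O$ contains $R[1/c]$ and so contains a ring of kind (b). In either case $O\supseteq\mm_W$ for some $W\in\mathcal W$. By Fact \ref{valuations}(1) and Proposition \ref{conductor},
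\begin{equation}\label{open}
c^7\bigcap_{W\in\mathcal W}\mm_W\subseteq R.
\end{equation}
Also $\mathcal W$ is non-empty, since otherwise $\overline R=K$ and so $R=K$.

For $W\in\mathcal W$, let $v_W$ be the corresponding valuation of $K$, and put
\[\omega_W\Big(\sum_iz_ie_i\Big)=\min_iv_W(z_i).\]
By (\ref{open}) and Proposition \ref{lattice}(2),
\begin{equation}\label{gauss}
\omega_W(z)>8v_W(c)\text{ for all }W\in\mathcal W\quad\Longrightarrow\quad 1+z\in N.
\end{equation}
It remains to replace the functions $\omega_W$ by valuations of $D$. For this we use the invariance of $A$ under conjugation, followed by the classical argument with powers.

\begin{Proposition}\label{extension}
Let $W\in\mathcal W$. There is a valuation $\tilde v$ of $D$, extending a non-trivial coarsening of $v_W$, with the following property. For each $\beta\in v_W(K^\times)$ there is $\tilde\beta$ such that $\tilde v(z)>\tilde\beta$ implies $\omega_W(z)>\beta$.
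\end{Proposition}

\begin{proof}
Write $v=v_W$, $\omega=\omega_W$ and $\Gamma=v(K^\times)$. The function $\omega$ extends $v$ and satisfies the ultrametric inequality. Since the structure constants lie in $R\subseteq W$, we have $\omega(xy)\geq\omega(x)+\omega(y)$. By Proposition \ref{lattice}(2), $\omega\geq-v(c)$ on $A$.

Fix $x\in D$, and choose $t\in K^\times$ with $tx\in A$. Every $z\in D^\times$ has the form $rn$, with $n\in N$ and $r$ in a fixed finite set of coset representatives. Since $n(tx)n^{-1}\in A$,
\[\omega(zxz^{-1})\geq\omega(r)+\omega(r^{-1})-v(c)-v(t).\]
So $\omega(zxz^{-1})$ is bounded below as $z$ varies.

Let $\pi_i$ be the coordinate functions. By Fact \ref{sandwich}, the product $\pi_i(z)\pi_j(z^{-1})$ is a finite sum of terms $a(zxz^{-1})b$, where $a,x,b\in D$ do not depend on $z$. Its value is therefore bounded below as well. Hence there is a positive $\gamma\in\Gamma$ such that
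\[\omega(z)+\omega(z^{-1})\geq-\gamma\quad\text{for all }z\in D^\times.\]

Let $\det z$ be the determinant of left multiplication by $z$ on $D$. Then $\nu(z)=\frac1m v(\det z)$ is a homomorphism from $D^\times$ to the divisible hull of $\Gamma$, and it extends $v$. The entries of the matrix of $z$ have value at least $\omega(z)$, so $\nu(z)\geq\omega(z)$. Applying this also to $z^{-1}$ gives
\begin{equation}\label{compare}
\omega(z)\leq\nu(z)\leq\omega(z)+\gamma.
\end{equation}

Now factor the divisible hull of $\Gamma$ by the convex subgroup
\[\{\delta:k|\delta|<\gamma\text{ for all }k\geq1\}.\]
Let $\tilde v$, $\tilde\omega$ and $\tilde\gamma$ be the images of $\nu$, $\omega$ and $\gamma$. Then $\tilde\gamma>0$, and (\ref{compare}) holds for the images. In the quotient, an element $\delta$ with $k\delta\geq-\tilde\gamma$ for all $k\geq1$ is non-negative.

Suppose $\tilde v(z)\geq0$. By (\ref{compare}), $\tilde\omega(z^j)\geq-\tilde\gamma$ for all $j\geq0$. The binomial theorem gives $\tilde\omega((1+z)^k)\geq-\tilde\gamma$, and so $k\tilde v(1+z)\geq-\tilde\gamma$ for all $k\geq 1$. Hence $\tilde v(1+z)\geq0$. Since $\tilde v$ is a homomorphism, it follows that $\tilde v$ is a valuation of $D$. Its restriction to $K$ is a coarsening of $v$, non-trivial because $\tilde\gamma>0$. By (\ref{compare}), we may take $\tilde\beta$ to be the image of $\beta+\gamma$.
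\end{proof}

Let $T$ consist of one valuation $\tilde v$ as in Proposition \ref{extension} for each $W\in\mathcal W$. This is a non-empty finite set of non-trivial valuations of $D$, and (\ref{gauss}) shows that $N$ is open with respect to $T$.

Suppose finally that $K$ has finite transcendence degree over its prime field. For $\tilde v\in T$ we have $m\tilde v(D^\times)\subseteq\tilde v(K^\times)$, so $\tilde v$ has finite height by Fact \ref{valuations}(3). Replacing each member of $T$ by its coarsening of height one keeps $N$ open. This proves Theorem \ref{mainresult}.

\end{document}
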